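\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\na{\nabla}
\def\a{\alpha}
\def\dv{\operatorname{div}}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Stochastic nonlinear Schr\"odinger equations:\\
blow-up with high probability\\[1mm] in the conservative case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.} A mass-conserving multiplicative noise is
known to make solutions of the focusing nonlinear Schr\"odinger equation blow
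up with positive probability. We show that it can make blow-up typical. In
every dimension and in the whole mass-supercritical, energy-subcritical range,
a smooth isotropic noise of large intensity and long correlation length makes
every nonzero solution of finite variance blow up with probability close to
one, however small the datum. In dimension one the same holds for every smooth,
non-constant, spatially homogeneous noise. The rescaled blow-up time converges
to the first conjugate time of a random Jacobi equation, and so forgets both
the datum and the nonlinearity. For a fixed noise we prove that blow-up before
a small time $T$ has probability at most $e^{-c/T^3}$ and that the exponent $3$
is optimal, and we compute the constant in a model case. The effect of a large
noise found here is opposite to the one known in the non-conservative case.}
\end{quote}

\section{Introduction and main results.}

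We consider the focusing nonlinear Schr\"odinger equation with a random
potential that is white in time,
\begin{equation}\label{eq}
\begin{aligned}
 &dX=i\big(\Delta X+|X|^{\a-1}X\big)dt-\mu X\,dt-iX\,dW,\qquad t>0,\ \xi\in\R^d,\\
 &X(0)=x\in H^1 .
\end{aligned}
\end{equation}
Unless stated otherwise, the exponent is mass-supercritical and
energy-subcritical,
\begin{equation}\label{range}
 1+\frac4d<\a<1+\frac4{(d-2)^+}.
\end{equation}
The noise has intensity $\sigma>0$ and correlation length $L\ge1$:
\begin{equation}\label{W}
 W(t,\xi)=\sigma L^2\sum_{j\ge1}e_j(\xi/L)\beta_j(t),\qquad
 \mu(\xi)=\frac{\sigma^2L^4}{2}\sum_{j\ge1}e_j^2(\xi/L).
\end{equation}
Here the $e_j$ are real functions and the $\beta_j$ are independent real
Brownian motions on a filtered probability space. The factor $L^2$ keeps the
Hessian of $W$ of size $\sigma$. The last two terms of \eqref{eq} form the
Stratonovich differential $-iX\circ dW$, so $\|X(t)\|_2=\|x\|_2$. Up to complex
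conjugation, this is the conservative case of the equation studied in
\cite{BRZ17}.

\begin{definition}
Let $\tau$ be a stopping time. A solution on $[0,\tau)$ is an adapted process
with paths in $C([0,\tau);H^1)$ that satisfies the integral form of \eqref{eq}
in $H^{-1}$, almost surely.
\end{definition}

The local theory goes back to \cite{BD03,BRZ16}. We use it in the form proved
in \cite{SW26}. If $\sum e_j^2$ and $\sum|\na e_j|^2$ are bounded and
$1<\a<1+4/(d-2)^+$, then there is a unique maximal solution. Let $\tau^*$ be
its lifetime. Its paths lie in $L^\ell_{loc}([0,\tau^*);W^{1,\a+1})$, where
$\ell=\frac{4(\a+1)}{d(\a-1)}>2$, and
\begin{equation}\label{alt}
 \sup_{t<\tau^*}\|X(t)\|_{\a+1}=\infty\qquad\text{a.s. on }\{\tau^*<\infty\}.
\end{equation}

Our concern is the influence of the noise on $\tau^*$. In the non-conservative
case, Barbu, R\"ockner and Zhang \cite{BRZ17} showed that a large noise
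prevents blow-up with probability tending to one; see \cite{HRZ19,SZZ25} for
scattering and for the critical exponents. In the conservative case the
simulations of \cite{DM02} suggest that a spatially correlated noise has the
opposite effect. De Bouard and Debussche \cite{BD05} report that in such
simulations every solution appears to blow up. They prove, for $d\le3$ and
non-degenerate noise, that regular localized data blow up in any time interval
with positive probability. Their control argument gives no lower bound on this
probability. The recent blow-up results in \cite{MR26} also concern positive
probability. Fan and Wang \cite{FW26} showed for the cubic equation in $\R^3$
that the event found in \cite{BD05} is rare for small $T$, namely
$\log\P(\tau^*\le T)\lesssim-T^{-1/4}$, and they asked for a lower bound.

These results leave open whether a conservative noise can make blow-up likely
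for data that would otherwise disperse, and how fast it can do so. We answer
the first question for long-range noise and find the sharp order in the second.
In both cases the answer is given by geometrical optics.

\medskip
We make the following assumption on the spatial profiles.
\begin{itemize}
\item[(H)] The $e_j$ are smooth and $\sum_j\|e_j\|_{C_b^n}<\infty$ for every $n$.
\end{itemize}
Set $\Sigma=\{u\in H^1:|\xi|u\in L^2\}$, and let $B_r$ be the ball of radius
$r$ about the origin. The processes $b_j(s)=\sigma^{1/3}\beta_j(\sigma^{-2/3}s)$
are standard Brownian motions. The ray that starts at rest from the origin
solves
\begin{equation}\label{ray}
 dq=2p\,ds,\qquad dp=-\sum_j\na e_j(q)\,db_j,\qquad q(0)=p(0)=0.
\end{equation}
Along it we have the Jacobi equation
\begin{equation}\label{jac}
 d\dot J=-2\,dB\,J,\quad J(0)=I,\quad\dot J(0)=0,\qquad
 B(s)=\sum_j\int_0^s\na^2e_j(q)\,db_j ,
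\end{equation}
and its first conjugate time $T_*=\inf\{s>0:\det J(s)=0\}$. The law of $T_*$
does not depend on $\sigma$, $L$, $\a$ or $x$.

Our main result is the following.

\begin{theorem}\label{thm1}
Assume {\rm(H)}, \eqref{range} and one of the following two conditions.
\begin{itemize}
\item[{\rm(A)}] The noise is isotropic at the origin: $\na e_j(0)=0$ and
$\na^2e_j(0)=a_jI$, where not all $a_j$ vanish. In this case put $k=d$.
\item[{\rm(B)}] The noise is homogeneous:
$\sum_je_j(\xi)e_j(\xi')=\mathsf C(\xi-\xi')$ with $\mathsf C$ non-constant.
Moreover $\a>5$. In this case put $k=1$.
\end{itemize}
Then $T_*<\infty$ a.s. For every $x\in\Sigma\setminus\{0\}$ there is a function
$L_0(\sigma)$ such that, as $\sigma\to\infty$ with $L\ge L_0(\sigma)$,
\[
 \sigma^{2/3}\tau^*-T_*\longrightarrow0\qquad\text{in probability}.
\]
In particular, for every $T>0$,
\[
 \P\big(X\text{ blows up on }[0,T]\big)\longrightarrow1 .
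\]
If $|\xi|^nx\in L^2$ for all $n$, one can take $L_0(\sigma)=\sigma^\gamma$ with
any $\gamma>\frac{8}{3k(\a-1)}$.
\end{theorem}

\begin{remark}
{\rm (i) One radial mode, for example $e_1=e^{-|\xi|^2}$, satisfies (A). The
lower bound in \eqref{range} is optimal there. For $\a\le1+4/d$, solutions of
small mass are global for every noise, by the Gagliardo--Nirenberg inequality
and the It\^o formula \eqref{lawE} below. For $d=1$, condition (B) also covers
the whole range \eqref{range}.

(ii) The proof applies to arbitrary profiles satisfying (H). If $\a>1+4/k$, it
gives the same convergence on the event
$\{T_*<\infty,\ \dim\ker J(T_*)\ge k\}$.

(iii) The function $L^{2/(\a-1)}X(L^2t,L\xi)$ solves \eqref{eq} with
correlation length $1$ and intensity $\sigma L^3$. So for a fixed profile and a
large intensity, there are data of arbitrarily small scale-invariant norm that
blow up with probability close to one.}
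\end{remark}

For special profiles the correlation length can stay fixed. Only the intensity
then grows, as in \cite{BRZ17}.

\begin{theorem}\label{thm2}
Assume \eqref{range}. Let $W=\sigma e(\xi)\beta(t)$, where $e\in C_b^\infty$
and $e(\xi)=|\xi|^2$ on $B_R$. Let $x\in H^1\setminus\{0\}$ be supported in
$B_r$. Then for every $T>0$,
\[
 \liminf_{\sigma\to\infty}\P(\tau^*\le T)\ \ge\ \P\Big(\max_{[0,T_*]}J\le R/r\Big),
\]
where the scalar $J$ solves $d\dot J=-4J\,db$ with $J(0)=1$ and $\dot J(0)=0$.
The right-hand side tends to $1$ as $R/r\to\infty$.
\end{theorem}

The last theorem concerns a fixed noise of any intensity. Put
\[
 \omega=\int_0^1\frac{du}{\sqrt{1-u^4}},\qquad
 I_*=\frac{\omega^4}{24}=0.1230\ldots
\]

\begin{theorem}\label{thm3}
Assume {\rm(H)} and \eqref{range}. Let $L=1$ and fix $\sigma>0$.
\begin{itemize}
\item[{\rm(i)}] There is $c>0$, depending only on $d$ and the $e_j$, such that
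for every $x\in H^1$,
\[
 \P(\tau^*\le T)\le2\exp\big(-c\,\sigma^{-2}T^{-3}\big),\qquad
 0<T\le T_0(\|x\|_{H^1}).
\]
\item[{\rm(ii)}] Suppose that $x\ne0$ is supported in $B_r$, and that
$\sum a_je_j=|\xi|^2$ on $B_r$ for some $a\in\ell^2$. Then
\[
 \liminf_{T\to0}T^3\log\P(\tau^*\le T)\ge-I_*\sigma^{-2}\|a\|_{\ell^2}^2 .
\]
\item[{\rm(iii)}] If moreover $e_1$ is the only mode and $e_1=|\xi|^2$ on
$B_{8r}$, then
\[
 \lim_{T\to0}T^3\log\P(\tau^*\le T)=-I_*\sigma^{-2}.
\]
\end{itemize}
\end{theorem}

For smooth noise, (i) replaces the exponent $1/4$ of \cite{FW26} by $3$, and
(ii) shows that $3$ cannot be improved. The noise in \cite{FW26} is allowed to
be less regular. Three things are not claimed here: blow-up with probability
exactly one, blow-up for data of infinite variance, and the behavior of a fixed
generic profile as $\sigma\to\infty$.

\medskip
The mechanism has a deterministic counterpart. A converging quadratic phase, or
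a harmonic trap, can force a supercritical solution to blow up; see
\cite{Ca03,Ca02}. Collapse in a randomly fluctuating trap was predicted in the
physics literature \cite{GAB04}, and random Jacobi equations describe the
formation of caustics in random media \cite{Wh84}. In our setting the noise
acts on the wave packet as a random lens. The lens may focus in only $k$
directions, and it has aberrations that are large compared with the wavelength.

We factor out a phase that solves the eikonal equation, as in the WKB method of
\cite{Gr98}, and study the energy of the remaining amplitude. Before the focus,
this energy and the continuity equation control the solution. Near the focus,
it satisfies a perturbed pseudo-conformal law (cf.\ \cite{GV79}), which is
monotone when $k(\a-1)>4$. The resulting blow-up criterion is related to the
criteria for positive energy in \cite{Lu95,HPR10} and to the anisotropic one in
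\cite{Ma97}. It holds path by path, which is what allows us to go beyond
positive probability.

The paper is organized as follows. Section \ref{S2} introduces two
transformations of \eqref{eq} and collects the facts we need about
\eqref{jac}. Section \ref{S3} contains two pathwise criteria and the proofs of
the theorems. The It\^o formulas are derived in the Appendix.

\section{Preliminaries.}\label{S2}

Fix $h\in(0,1]$. The first transformation is the change of time $t=hs$. Put
\[
 w(s,\xi)=hW(hs,\xi),\qquad s^*=\tau^*/h .
\]
We keep the letter $X$ for the solution. Equation \eqref{eq} becomes
\begin{equation}\label{eqs}
 dX=ih\big(\Delta X+|X|^{\a-1}X\big)ds-\frac ih\,X\circ dw .
\end{equation}
By (H), $w$ is a.s.\ continuous in $s$ with values in $C_b^n$, for every $n$.

The second transformation refines the rescaling of \cite{BRZ16,BRZ17}. We call
$\phi=\psi-w$ a \emph{phase} if $\psi$ is real and has the following properties.
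\begin{itemize}
\item $\psi$ and $\partial_s\psi$ are smooth in $\xi$, and their
$\xi$-derivatives are jointly continuous.
\item Locally uniformly in $s$, the functions $\na^2\psi$, $\na^3\psi$ and
$(1+|\xi|)^{-1}\na\partial_s\psi$ are bounded.
\end{itemize}
The function $\psi$ need not be adapted. If $x\notin\Sigma$, we only use phases
for which $\na\psi$ and $\na\partial_s\psi$ are bounded. Set
\[
 v=e^{-i\phi/h}X,\qquad \cR=\partial_s\psi+|\na\phi|^2 .
\]
Thus $\cR$ is the error in the eikonal equation $d\phi+|\na\phi|^2ds+dw=0$. We
write
\[
 \rho=|X|^2,\quad G_v=\operatorname{Im}(\bar v\na v),\quad K=\|\na v\|_2^2,\quad
 P=\frac2{\a+1}\|X\|_{\a+1}^{\a+1},\quad \cE=K-P .
\]
The noise does not appear explicitly in the equations for these quantities.

\begin{lemma}\label{lem:id}
Almost surely, the following holds for every phase and all $s<s^*$:
\begin{equation}\label{cont}
 \partial_s\rho+2\dv(\rho\na\phi)=-2h\dv G_v ,
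\end{equation}
\begin{equation}\label{mod}
\begin{aligned}
 \frac{d\cE}{ds}={}&-4\int\na^2\phi(\na v,\na\bar v)
 +(\a-1)\int\Delta\phi\,\frac{2|v|^{\a+1}}{\a+1}\\
 &-\int\na\Delta\phi\cdot\na\rho-\frac2h\int\na\cR\cdot G_v .
\end{aligned}
\end{equation}
If $x\in\Sigma$, then $X$ is locally bounded in $\Sigma$.
\end{lemma}

The proof is in the Appendix. We draw two consequences from \eqref{cont}.

A locally Lipschitz function $m(s,\xi)\ge0$ is called an \emph{$A$-weight} for
$\phi$ if
\[
 |\na m|\le A,\qquad\partial_sm+2\na\phi\cdot\na m\le Am\qquad\text{a.e.}
\]
For such a weight put $\cD=(1+h^{-2}\|mX\|_2^2)^{1/2}$. Testing \eqref{cont}
with $m^2$ gives
\begin{equation}\label{D}
 \frac{d}{ds}\cD^2\le2A\cD^2+4A\cD\sqrt K .
\end{equation}
Next, let $\Xi_s$ be the flow of the vector field $2\na\phi$, started at a given
time, and let $Z_s=\Xi_s^{-1}$. For every bounded Lipschitz function $\chi$,
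\begin{equation}\label{tr}
 \Big|\frac d{ds}\int\chi(Z_s)\,\rho\,\Big|
 \le2h\|\na\chi\|_\infty\|\na Z_s\|_\infty\|x\|_2\sqrt K .
\end{equation}

\medskip
We turn to the Jacobi equation. It makes sense for any continuous path $B$ of
symmetric matrices. Indeed, with $Y=\dot J+2BJ$ it is the linear system
\[
 \dot J=Y-2BJ,\qquad\dot Y=2B\dot J ,
\]
whose solution depends continuously on $B$.

\begin{lemma}\label{lem:J}
Suppose that $T_*<\infty$, and let $k=\dim\ker J(T_*)$. There is an orthogonal
projection $\Pi$ of rank $k$ such that
\[
 \dot JJ^{-1}+\frac{\Pi}{T_*-s}\quad\text{is bounded on }[0,T_*).
\]
\end{lemma}

\noindent{\it Proof.} Write $\theta=T_*-s$, $J_*=J(T_*)$ and
$\dot J_*=\dot J(T_*)$. The matrix $J^TY-Y^TJ$ is constant and vanishes at
$s=0$. Hence $J^T\dot J$ is symmetric, and $\dot J_*(\ker J_*)$ is orthogonal to
the range of $J_*$. By uniqueness for the linear system, $\dot J_*$ is injective
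on $\ker J_*$. Therefore
\[
 \R^d=\operatorname{ran}J_*\oplus\dot J_*(\ker J_*).
\]
Let $\Pi$ be the orthogonal projection onto the second summand.

Let $u\in\ker J_*$. Then $Ju=O(\theta)$. Since $Y$ is $C^1$, it follows that
\[
 \dot Ju=\dot J_*u+O(\theta),\qquad Ju=-\theta\dot J_*u+O(\theta^2).
\]
So $\dot JJ^{-1}+\Pi/\theta$ is bounded on the vector $Ju/\theta$. If
$u\perp\ker J_*$, then $\Pi Ju=O(\theta)$, so the same matrix is bounded on
$Ju$. As $u$ runs through bases of $\ker J_*$ and of its orthogonal complement,
these vectors converge to a basis of $\R^d$. \qed

\begin{lemma}\label{lem:fin}
Under {\rm(A)} or {\rm(B)} we have $T_*<\infty$ a.s. Under {\rm(A)} we also have
$J(T_*)=0$.
\end{lemma}

\noindent{\it Proof.} Under (A), $q\equiv0$ and $B=(\sum a_jb_j)I$, so $J$ is a
multiple of the identity. Under (B), the martingale $B_\nu=\nu\cdot B\nu$ has
quadratic variation $\partial_\nu^4\mathsf C(0)\,s$. By Bochner's theorem the
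coefficient is positive for some unit vector $\nu$. So in both cases some
$B_\nu$ is a nonzero multiple of a Brownian motion.

Before $T_*$, the symmetric matrix $M=\dot JJ^{-1}$ satisfies
$dM=-M^2ds-2\,dB$. Hence $\zeta=\nu\cdot M\nu$ satisfies
$d\zeta\le-\zeta^2ds-2\,dB_\nu$. Fix $0\ne\chi\in C_c^\infty(0,1)$ and put
$\chi_l=\chi(\cdot-l)$. On $\{T_*>l+1\}$ we have
\[
 0=\int d(\chi_l^2\zeta)\le\int\dot\chi_l^2\,ds-2\int\chi_l^2\,dB_\nu .
\]
For $l=0,1,\dots$ the last integrals are independent, identically distributed
and non-degenerate Gaussian variables. Almost surely one of them violates this
inequality. \qed

\section{Proof of the main results}\label{S3}

We first prove two pathwise statements. Their constants may depend on $d$ and
$\a$, but not on $h$. The first says that there is no blow-up as long as the
rays do not focus.

\begin{proposition}\label{early}
Let $\phi$ be a phase on $[0,s_0]$ with $\phi(0)=0$, and let $m$ be an
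$A$-weight. Assume that
\[
 |\na^2\phi|+|\na^3\phi|\le A,\qquad|\na\cR|\le Am,\qquad\|m(0)x\|_2\le Ah .
\]
There are $h_0$ and $C$, depending only on $A$, $s_0$ and $\|x\|_{H^1}$, such
that for $h\le h_0$,
\[
 s^*>s_0\qquad\text{and}\qquad K\le C\ \text{ on }[0,s_0].
\]
If $x\ne0$ and $h\le h_1(A,s_0,x)$, then some ball of radius $R_0(A,s_0,x)$
contains half of the mass of $X(s_0)$.
\end{proposition}

\noindent{\it Proof.} We have $\|\na\rho\|_1\le2\|x\|_2\sqrt K$. Hence
\eqref{mod} and \eqref{D} give
\begin{equation}\label{gron}
 \frac d{ds}(\cE+\cD^2)\le C(K+P+\cD^2)=C(\cE+\cD^2)+2CP .
\end{equation}
It therefore suffices to bound $P$.

Start the flow at time $0$. The first and second derivatives of $\Xi_s$ and
$Z_s$ are bounded in terms of $A$ and $s_0$. Put
\[
 \tilde\rho(s)=(\rho(s)\circ\Xi_s)\det\na\Xi_s,\qquad r_0=\frac{\a+1}2 .
\]
Then $P\le C_0\|\tilde\rho\|_{r_0}^{r_0}$, where $C_0=C_0(A,s_0)$. Define
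\[
 P_1=2C_0\big(1+\|\rho(0)\|_{r_0}\big)^{r_0}.
\]

Consider an interval $[0,s]$, with $s\le s_0$ and $s<s^*$, on which $P\le P_1$.
By \eqref{gron} we have $K\le C$ on this interval. So
$f=\tilde\rho(s)-\rho(0)$ is bounded in $W^{1,1}$. Since $\a$ is
energy-subcritical, Sobolev's inequality also bounds $f$ in $L^{r_1}$ for some
$r_1>r_0$. By \eqref{tr},
\[
 \Big|\int\chi f\Big|\le Ch\|\na\chi\|_\infty .
\]
Let $\varrho_\delta$ be a mollifier at scale $\delta$. With $\delta=\sqrt h$ we
obtain
\[
 \|f\|_1\le\|f-\varrho_\delta*f\|_1+\|\varrho_\delta*f\|_1
 \le C\delta+Ch/\delta\le C\sqrt h .
\]
By interpolation, $\|f\|_{r_0}\le1$ for small $h$. Hence $P(s)\le P_1/2$. By
continuity and \eqref{alt}, we conclude that $s^*>s_0$ and that $P\le P_1$ and
$K\le C$ on $[0,s_0]$.

Finally, take a ball that contains three quarters of the mass of $x$. Its image
under $\Xi_{s_0}$ has bounded diameter. Since $\|f\|_1\le C\sqrt h$, this image
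contains half of the mass of $X(s_0)$ when $h$ is small. \qed

The second statement is the blow-up criterion. It allows the energy $K(s_0)$ to
be as large as a negative power of $h$.

\begin{proposition}\label{late}
Let $x\in\Sigma\setminus\{0\}$. Let $\Pi$ be an orthogonal projection of rank
$k$, and assume that $\kappa:=k(\a-1)/2>2$. Let $\phi$ be a phase on
$[s_0,T_*)$, and let $m$ be an $A$-weight. With $\theta=T_*-s$, assume that
\begin{equation}\label{hyp}
 \Big|2\na^2\phi+\frac\Pi\theta\Big|+|\na^3\phi|\le A,\qquad
 |\na\cR|\le\frac{Am}\theta .
\end{equation}
There is $\theta_0=\theta_0(A,\|x\|_2)\in(0,1]$ with the following property.
Suppose that $T_*-s_0\le\theta_0$ and $s^*>s_0$, and that a ball of radius $R_0$
contains half of the mass of $X(s_0)$. Suppose also that
\[
 \lambda:=h+h\sqrt{K(s_0)}+\|m(s_0)X(s_0)\|_2\le c_0h^{2/\kappa},
\]
where $c_0>0$ is small depending on $A$, $\|x\|_2$, $R_0$ and $T_*-s_0$. Then
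$s^*\le T_*$.
\end{proposition}

\noindent{\it Proof.} Assume that $s^*>T_*$. Then $P$ is bounded on $[s_0,T_*]$.

{\it Step 1: a monotone quantity.} By \eqref{mod} and \eqref{hyp},
\[
 \frac{d\cE}{ds}\le\frac2\theta K-\frac\kappa\theta P+C(K+P)+\frac C\theta\,\cD\sqrt K .
\]
Multiplying by $\theta^2$, we get
\[
 \frac d{ds}(\theta^2\cE)\le-(\kappa-2)\theta P+C\theta^2(K+P)+C\theta\cD\sqrt K .
\]
Set $\cF=\theta^2\cE+\theta^{3/2}\cD^2$. We use \eqref{D} and the inequality
$C\theta\cD\sqrt K\le\theta^{1/2}\cD^2+C'\theta^{3/2}K$. They give
\[
 \frac{d\cF}{ds}\le-(\kappa-2)\theta P+C\theta^{3/2}(K+P)
 -\Big(\frac12-C\theta\Big)\theta^{1/2}\cD^2 .
\]
The definition of $\cF$ implies
\begin{equation}\label{KF}
 K\le\theta^{-2}\cF+P .
\end{equation}
So if $\theta_0$ is small, then
$d\cF/ds\le-\frac{\kappa-2}2\theta P+C\theta^{-1/2}\cF$. Consequently
\[
 \frac d{ds}\big(e^{2C\sqrt\theta}\cF\big)\le-\frac{\kappa-2}2\,\theta P .
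\]
At the initial time, $\cF(s_0)\le C\lambda^2/h^2$. At the final time,
$\liminf_{s\to T_*}\cF\ge0$, because $\cF\ge-\theta^2P$. Therefore
\begin{equation}\label{budget}
 0\le\cF\le C\frac{\lambda^2}{h^2},\qquad
 \int_{s_0}^{T_*}\theta P\,ds\le C\frac{\lambda^2}{h^2}.
\end{equation}

{\it Step 2: the mass follows the rays.} From now on the constants may also
depend on $R_0$ and $T_*-s_0$. By \eqref{KF}, \eqref{budget} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{disp}
 h\int_{s_0}^s\frac{\sqrt K}\theta
 \le C\lambda\int_{s_0}^s\theta^{-2}
 +h\Big(\int_{s_0}^s\theta P\Big)^{1/2}\Big(\int_{s_0}^s\theta^{-3}\Big)^{1/2}
 \le\frac{C\lambda}{\theta(s)} .
\end{equation}
Start the flow at time $s_0$. By \eqref{hyp} we have
$2\na^2\phi\ge-(\theta^{-1}+C)I$ and $2\Delta\phi\le-k/\theta+C$. Hence
\[
 \|\na Z_s\|_\infty\le C/\theta,\qquad\det\na\Xi_s\le C\theta^k .
\]
Let $0\le\chi\le1$ be a $1$-Lipschitz function that equals $1$ on the given ball
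and is supported in its $1$-neighborhood. By \eqref{tr} and \eqref{disp}, there
is $C_1$ such that
\[
 \int\chi(Z_s)\,\rho\ge\frac12\|x\|_2^2-\frac{C\lambda}\theta\ge\frac14\|x\|_2^2
 \qquad\text{whenever }\theta\ge C_1\lambda .
\]
The support of $\chi(Z_s)$ has measure at most $C\theta^k$. H\"older's
inequality therefore gives
\[
 P\ge c\,\theta^{-k(\a-1)/2}=c\,\theta^{-\kappa}\qquad
 \text{whenever }\theta\ge C_1\lambda .
\]

If $c_0$ is small, then $2C_1\lambda\le T_*-s_0$. We integrate $\theta P$ over
the range $C_1\lambda\le\theta\le2C_1\lambda$ and compare with \eqref{budget}.
This yields $c\lambda^{2-\kappa}\le C\lambda^2/h^2$, that is,
$\lambda\ge c'h^{2/\kappa}$. For $c_0<c'$ this is a contradiction. \qed

\noindent{\it Proof of Theorem \ref{thm1}.} Take $h=\sigma^{-2/3}$. Then
\[
 w(s,\xi)=L^2\mathsf w(s,\xi/L),\qquad\mathsf w(s,z)=\sum_je_j(z)b_j(s).
\]
It suffices to consider a sequence of parameters $(\sigma,L)$. We realize all
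the equations with the same Brownian motions $b_j$, which does not change the
joint law of $(\tau^*,T_*)$. By Lemma \ref{lem:fin}, almost every path has
$T_*<\infty$ and $\dim\ker J(T_*)\ge k$. We fix such a path and $\varepsilon>0$,
and show that $T_*-\varepsilon<s^*\le T_*$ for large $\sigma$. The constants
below may depend on the path, but not on $\sigma$ or $L$.

Define
\[
 \mathsf m_n(y)=|y|\min(|y|,1)^n,\qquad
 m_n(s,\xi)=L\,\mathsf m_n\big(\xi/L-q(s)\big).
\]
The only properties of $L$ that we use are
\begin{equation}\label{window}
 \|m_1(0)x\|_2=o\big(h^{4/(k(\a-1))}\big),\qquad
 \|m_n(0)x\|_2=O(h)\ \text{ for some }n .
\end{equation}
For $x\in\Sigma$, the norm $\|m_1(0)x\|_2$ decreases to $0$ as $L\to\infty$. We
choose $L_0$ so that it is at most $h$. Then \eqref{window} holds with $n=1$,
because $k(\a-1)>4$. If $x$ has all moments, then
$\|m_n(0)x\|_2\le C_nL^{-n}$. In that case \eqref{window} holds for
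$L\ge\sigma^\gamma$ and large $n$.

{\it Step 1: the eikonal equation near the ray.} Consider
\begin{equation}\label{HJ}
 \partial_s\Psi+|\na\Psi-\na\mathsf w|^2=0,\qquad\Psi(0)=0 .
\end{equation}
Its characteristics solve the ordinary differential equations
\begin{equation}\label{char}
 \dot z=2(\eta-\na\mathsf w),\qquad
 \dot\eta=2\na^2\mathsf w\,(\eta-\na\mathsf w),\qquad\eta(0)=0 .
\end{equation}
The characteristic issued from the origin is the ray \eqref{ray}, with
$p=\eta-\na\mathsf w$. The derivative of $z(s)$ with respect to $z(0)$ along it
is $J(s)$.

Let $s_0<T_*$. Since $J$ is invertible on $[0,s_0]$, the method of
characteristics gives a solution of \eqref{HJ} in a tube
$\{|z-q(s)|<2\delta,\ s\le s_0\}$. This solution is $C^1$ in $s$ and smooth in
$z$. The function $\Phi=\Psi-\mathsf w$ satisfies
\[
 \na\Phi(s,q(s))=p(s),\qquad
 \na^2\Phi(s,q(s))=S(s):=\tfrac12\dot JJ^{-1}.
\]

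{\it Step 2: two phases.} Write $y=z-q(s)$. Let $\Psi_2$ be the second order
Taylor polynomial of $\Psi$ at $y=0$. It is defined for all $s<T_*$. Put
$\Phi_2=\Psi_2-\mathsf w$ and $\mathsf R_2=\partial_s\Psi_2+|\na\Phi_2|^2$. Then
\[
 \na\Phi_2=p+Sy+\mathsf r,\qquad
 \mathsf r=-\big[\na\mathsf w(z)-\na\mathsf w(q)-\na^2\mathsf w(q)y\big].
\]
Uniformly on $[0,T_*]$ we have $|\mathsf r|\le C\mathsf m_1(y)$ and
$|\na\mathsf r|\le C\min(|y|,1)$. We claim that
\begin{equation}\label{R2}
 |\na\mathsf R_2|\le C(1+|S|)\,\mathsf m_1(y)\qquad\text{on }[0,T_*).
\end{equation}

To see this, put $g=\Psi-\Psi_2$. In the tube,
\[
 \mathsf R_2=-\partial_sg-2\na\Phi\cdot\na g+|\na g|^2 .
\]
Both $g$ and $\partial_sg+\dot q\cdot\na g$ vanish to third order at $y=0$, and
$2\na\Phi-\dot q=O(|y|)$. Hence $\na\mathsf R_2=O(|y|^2)$ for each fixed $s$. On
the other hand,
\[
 \na\mathsf R_2=\na\partial_s\Psi_2+2(S+\na\mathsf r)(p+Sy+\mathsf r).
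\]
The term $(\na\mathsf r)p$ is linear in $y$ up to an error $O(\mathsf m_1)$. The
terms $S\mathsf r$, $(\na\mathsf r)Sy$ and $(\na\mathsf r)\mathsf r$ are
$O((1+|S|)\mathsf m_1)$. All other terms are affine in $y$. Since
$\na\mathsf R_2=O(|y|^2)$, the total affine part is zero. This proves
\eqref{R2}.

Let $\chi\in C_c^\infty(B_{2\delta})$ equal $1$ on $B_\delta$. On $[0,s_0]$
define
\[
 \Phi_1=\Phi_2+\chi(y)\,g .
\]
Its residual $\mathsf R_1$ vanishes for $|y|\le\delta$, and
$|\na\mathsf R_1|\le C|y|$ elsewhere. So on $[0,s_0]$,
\begin{equation}\label{R1}
 |\na\mathsf R_1|\le C_n\mathsf m_n(y),\qquad
 |\na^2\Phi_1|+|\na^3\Phi_1|\le C,\qquad
 |\na(\Phi_1-\Phi_2)|\le C\mathsf m_1(y).
\end{equation}

Now put $\phi_i(s,\xi)=L^2\Phi_i(s,\xi/L)$ for $i=1,2$. These are phases. Since
$L\ge1$, the bounds \eqref{R2} and \eqref{R1} hold for them with $m_n$ in place
of $\mathsf m_n$.

Each $m_n$ is a weight for both phases, with a constant independent of $L$.
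Indeed, $2\na\Phi_i(s,q)=\dot q$. The Hessians $\na^2\Phi_i$ are bounded from
above, by \eqref{R1} for $i=1$ and by Lemma \ref{lem:J} for $i=2$. Hence
\[
 y\cdot(2\na\Phi_i-\dot q)\le C|y|^2 .
\]
It remains to note that $\mathsf m_n$ is radial, has gradient at most $n+1$, and
satisfies $0\le y\cdot\na\mathsf m_n\le(n+1)\mathsf m_n$.

{\it Step 3: conclusion.} By Lemma \ref{lem:J} and \eqref{R2}, the pair
$(\phi_2,m_1)$ satisfies \eqref{hyp} on $[0,T_*)$. The constant $A$ does not
depend on $s_0$, and the rank of $\Pi$ is at least $k$. Fix $s_0<T_*$ with
$T_*-s_0\le\min(\varepsilon,\theta_0)$.

By \eqref{R1} and \eqref{window}, Proposition \ref{early} applies to
$(\phi_1,m_n)$. For large $\sigma$ it gives $s^*>s_0$ and
\[
 \|\na(e^{-i\phi_1/h}X)\|_2\le C\qquad\text{on }[0,s_0].
\]
It also gives a ball of fixed radius that contains half of the mass of $X(s_0)$.

Applying \eqref{D} to the pair $(\phi_1,m_1)$, we find
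\[
 \|m_1(s_0)X(s_0)\|_2\le C\big(h+\|m_1(0)x\|_2\big).
\]
The last bound in \eqref{R1} then shows that, at time $s_0$,
\[
 h\|\na(e^{-i\phi_2/h}X)\|_2\le Ch+C\|m_1X\|_2\le C\big(h+\|m_1(0)x\|_2\big).
\]
By \eqref{window}, the quantity $\lambda$ for the pair $(\phi_2,m_1)$ is
$o(h^{2/\kappa})$. Proposition \ref{late} gives $s^*\le T_*$. \qed

The other two theorems rest on the following lemma.

\begin{lemma}\label{lem:quad}
Let $e\in C_b^\infty$ equal $|\xi|^2$ on $B_R$, and let
$x\in H^1\setminus\{0\}$ be supported in $B_r$. Let $\mathsf b$ be a continuous
real function with $\mathsf b(0)=0$. Let the scalar $J$ solve
$d\dot J=-4J\,d\mathsf b$ with $J(0)=1$ and $\dot J(0)=0$, and let $T_*$ be its
first zero. Suppose that on the time interval under consideration
\[
 w=\mathsf b\,e+w_1,\qquad\|w_1(s)\|_{C_b^3}\le h,\qquad J\le R/r .
\]
\begin{itemize}
\item[{\rm(a)}] If the interval is $[0,s_0]$ with $s_0<T_*$, then $s^*>s_0$ for
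small $h$. The threshold for $h$ depends on $\mathsf b$ only through bounds for
$|\mathsf b|$ and $|\dot J/J|$ on $[0,s_0]$.
\item[{\rm(b)}] If the interval is $[0,T_*]$ with $T_*<\infty$, then
$s^*\le T_*$ for small $h$. The threshold for $h$ is uniform in $w_1$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} Put $S=\dot J/(2J)$. Then
$d(S/2+\mathsf b)=-S^2ds$, so $\psi=(S/2+\mathsf b)|\xi|^2$ defines a phase.
Explicitly,
\[
 \phi=\tfrac12S|\xi|^2+g,\qquad g=-\mathsf b\,(e-|\xi|^2)-w_1,\qquad
 \cR=2S\,\xi\cdot\na g+|\na g|^2 .
\]
Let $m=(|\xi|-rJ)^++h$. The function $e-|\xi|^2$ vanishes on $B_R$ and has
bounded second and third derivatives. Since $rJ\le R$, we get
\[
 |\na^2g|+|\na^3g|\le C,\qquad|\na g|+|\xi|\,|\na^2g|\le Cm .
\]
Hence $|\na\cR|\le C(1+|S|)m$.

For $|\xi|<rJ$ the function $m$ is constant. For $|\xi|>rJ$,
\[
 \partial_sm+2\na\phi\cdot\na m=2S(|\xi|-rJ)+2\na g\cdot\frac\xi{|\xi|}\le Cm ,
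\]
because $S$ is bounded from above (by Lemma \ref{lem:J} in case (b)). So $m$ is
a weight. Moreover $\|m(0)x\|_2=h\|x\|_2$. Proposition \ref{early} now gives
(a).

In case (b), Lemma \ref{lem:J} shows that \eqref{hyp} holds with $\Pi=I$. Choose
$s_0$ with $0<T_*-s_0\le\theta_0$. Proposition \ref{early} and \eqref{D} give
$\lambda\le Ch$. Since $\kappa=d(\a-1)/2>2$, Proposition \ref{late} applies for
small $h$. \qed

\noindent{\it Proof of Theorem \ref{thm2}.} Take $h=\sigma^{-2/3}$, so that
$w=b\,e$. As before, we use the same Brownian motion $b$ for all $\sigma$ in a
given sequence. By Lemma \ref{lem:fin}, $T_*$ and $\max_{[0,T_*]}J$ are a.s.\
finite. On the event $\{\max_{[0,T_*]}J\le R/r\}$, Lemma \ref{lem:quad}(b) with
$w_1=0$ gives $\tau^*\le\sigma^{-2/3}T_*$ for large $\sigma$. The assertion
follows from Fatou's lemma. \qed

\noindent{\it Proof of Theorem \ref{thm3}.} Take $h=T$. Then
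$w=\sigma T^{3/2}\sum e_jb_j$, where $b_j(s)=T^{-1/2}\beta_j(Ts)$ are standard
Brownian motions. Moreover $\{\tau^*\le T\}=\{s^*\le1\}$. By (H) and Jensen's
inequality, the random variable
\[
 \Theta=\sum_j\|e_j\|_{C_b^4}\sup_{s\le1}|b_j(s)|
\]
satisfies $\mathbb E\exp(c_1\Theta^2)\le2$ for some $c_1>0$.

(i) Suppose that $\sigma T^{3/2}\Theta\le\varepsilon_0$, where
$\varepsilon_0=\varepsilon_0(d)$ is small. Solve \eqref{char} on $[0,1]$, with
$w$ in place of $\mathsf w$. By Gronwall's inequality, $z(s)-z(0)$ and $\eta(s)$
are $O(\varepsilon_0)$ in $C_b^2$ as functions of $z(0)$. So $z(0)\mapsto z(s)$
is a diffeomorphism of $\R^d$, and \eqref{HJ} has a solution on
$[0,1]\times\R^d$.

This solution defines a phase with $\cR=0$ whose derivatives of orders $1$, $2$
and $3$ are bounded by a constant depending only on $d$. Proposition
\ref{early} with $m=0$ gives $s^*>1$ for $T\le T_0(\|x\|_{H^1})$. Therefore
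\[
 \P(\tau^*\le T)\le\P\big(\sigma T^{3/2}\Theta>\varepsilon_0\big)
 \le2\exp\big(-c_1\varepsilon_0^2\sigma^{-2}T^{-3}\big).
\]

(ii) Let $J_0$ solve $\ddot J_0=-2\omega^2J_0^3$ with $J_0(0)=1$ and
$\dot J_0(0)=0$. Then $\dot J_0^2=\omega^2(1-J_0^4)$. So $J_0\le1$, and by the
definition of $\omega$ the first zero of $J_0$ is at $s=1$. Integration by parts
gives $\int_0^1\dot J_0^2=2\omega^2\int_0^1J_0^4$. The two identities together
yield $\int_0^1J_0^4=1/3$.

Thus $J_0$ is the Jacobi field of the path $\mathsf b_0$ defined by
$\mathsf b_0(0)=0$ and $\dot{\mathsf b}_0=\omega^2J_0^2/2$. The action of this
path is
\[
 \frac12\int_0^1\dot{\mathsf b}_0^2\,ds=\frac{\omega^4}{24}=I_* .
\]
Put $e=\sum a_je_j$. By Lemma \ref{lem:quad}(b) with $R=r$, for small $T$ we
have $s^*\le1$ a.s.\ on the event
\[
 \Omega_T=\Big\{\sup_{s\le1}\|w(s)-\mathsf b_0(s)e\|_{C_b^3}\le T\Big\}.
\]
This event is the translate of $\{\sup_{s\le1}\|w(s)\|_{C_b^3}\le T\}$ under the
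shift $b_j\mapsto b_j+\sigma^{-1}T^{-3/2}a_j\mathsf b_0$. The untranslated event
is symmetric. It contains $\{\sigma T^{1/2}\Theta\le1\}$, so its probability is
at least $1/2$ for small $T$. The Cameron--Martin formula and Jensen's
inequality give
\[
 \P(\Omega_T)\ge\tfrac12\exp\big(-I_*\|a\|_{\ell^2}^2\,\sigma^{-2}T^{-3}\big).
\]

(iii) The lower bound is (ii). For the upper bound, write $w=\mathsf b\,e_1$
with $\mathsf b=\sigma T^{3/2}b_1$. Let $O_\delta\subset C([0,1])$ be the open
set of paths for which $|\mathsf b|<1$ and $\delta<J<8$ on $[0,1]$. On
$O_\delta$ the ratio $\dot J/J$ is uniformly bounded. By Lemma
\ref{lem:quad}(a), for $T\le T_0(\delta,x)$ we have $s^*>1$ whenever
$\mathsf b\in O_\delta$. Schilder's theorem gives
\[
 \limsup_{T\to0}\sigma^2T^3\log\P(\tau^*\le T)
 \le-\inf_{\mathsf b\notin O_\delta}\frac12\int_0^1\dot{\mathsf b}^2\,ds .
\]

It remains to show that the infimum has lower limit at least $I_*$ as
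$\delta\to0$. Suppose not. Then there are $I'<I_*$ and, for a sequence
$\delta\to0$, paths outside $O_\delta$ with action at most $I'$. Since
$I_*<1/8$, these paths satisfy $\|\dot{\mathsf b}\|_{L^1}\le1/2$. Hence
$|\mathsf b|\le1/2$, and $|J|\le e^2<8$ by Gronwall's inequality. So
$\min J\le\delta$. By compactness there is a path with action at most $I'$ whose
Jacobi field has a first zero $T_*\le1$. Multiplying its Jacobi equation by $J$
and integrating over $(0,T_*)$, we get
\[
 \|\dot J\|_2^2=4\int_0^{T_*}\dot{\mathsf b}J^2\,ds
 \le4\|\dot{\mathsf b}\|_2\|J\|_4^2 .
\]

Now consider the quotient $\|\dot u\|_2^2/\|u\|_4^2$ for $u\in H^1(0,1)$ with
$u(1)=0$. It has a non-negative minimizer, which solves $\ddot u=-cu^3$ with
$\dot u(0)=0$. So the minimizer is a multiple of $J_0$, and the minimum equals
$2\omega^2/\sqrt3$. We apply this to $J$, extended by zero to $(T_*,1)$. The
result is $\|\dot{\mathsf b}\|_2^2\ge\omega^4/12=2I_*$, a contradiction. \qed

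\section{Appendix.}

Here we prove Lemma \ref{lem:id}. Set $N(X)=|X|^{\a-1}X$ and
$E(X)=\|\na X\|_2^2-P$. Define the stress tensor
\[
 \mathsf T_X=2\operatorname{Re}(\na X\otimes\na\bar X)-\frac12\na^2\rho
 -\frac{\a-1}{\a+1}|X|^{\a+1}I .
\]
The next lemma contains the It\^o formulas for mass, momentum and energy; see
\cite{BD03,BD05,BRZ16,BRZ17} for their integrated versions.

\begin{lemma}
Almost surely, on $[0,s^*)$ and in the sense of distributions,
\begin{align}
 \partial_s\rho&=-2h\dv G_X,\label{lawM}\\
 dG_X&=-h\dv\mathsf T_X\,ds-h^{-1}\rho\,\na dw,\label{lawG}\\
 dE(X)&=-2h^{-1}\int G_X\cdot\na\circ dw .\label{lawE}
\end{align}
\end{lemma}

\noindent{\it Proof.} Let $\Gamma_n$ be smooth Fourier cutoffs that converge to
the identity. Apply It\^o's formula to $\Gamma_nX$ and let $n\to\infty$. With
$r=\a+1$, we have $W^{1,r'}\subset L^2$ and
\[
 \|N(X)\|_{W^{1,r'}}\le C\|X\|_r^{\a-1}\|X\|_{W^{1,r}} .
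\]
The right-hand side is locally square integrable in time, because $\ell>2$. So
the deterministic terms in \eqref{lawM} and \eqref{lawG} converge to the usual
ones. The deterministic contribution to $dE(\Gamma_nX)$ is $2h\,ds$ times the
real part of
\[
 \langle\na\Gamma_nX,i\Gamma_n\na N(X)\rangle
 +\langle\na N(\Gamma_nX),i\na\Gamma_nX\rangle
 -\langle N(\Gamma_nX),i\Gamma_nN(X)\rangle .
\]
In the limit the first two real parts cancel and the third vanishes. By
dominated convergence, the time integral tends to $0$.

The noise terms pass to the limit because the functionals involved are $C^2$ on
$H^1$. They are identified by the following observation. For real $g$,
multiplication of $X$ by $e^{-ig}$ leaves $\rho$ and $P$ unchanged, adds
$-\rho\na g$ to $G_X$, and adds $-2\int G_X\cdot\na g+\int\rho|\na g|^2$ to
$E$. \qed

\noindent{\it Proof of Lemma \ref{lem:id}.} Testing \eqref{lawM} with bounded
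approximations of $|\xi|^2$ gives
\[
 \||\xi|X(s)\|_2\le\||\xi|x\|_2+2h\int_0^s\|\na X\|_2 .
\]
So $X$ is locally bounded in $\Sigma$ if $x\in\Sigma$. In that case a cutoff
argument allows us to test \eqref{lawM} with functions whose gradient grows
linearly, and \eqref{lawG} with vector fields whose first and second derivatives
are bounded.

Put $\mathsf a=\na\phi/h$. Then $G_X=G_v+\rho\,\mathsf a$, so \eqref{cont}
follows from \eqref{lawM}. Moreover
\[
 \cE=E(X)-2\int\mathsf a\cdot G_X+\int|\mathsf a|^2\rho,\qquad
 d\mathsf a=h^{-1}\big(\na\partial_s\psi\,ds-\na dw\big).
\]
We differentiate $\cE$ by the product rule. For $\psi=0$ this is the
Stratonovich product rule, and the same rule shows that
$G_X+h^{-1}\rho\na w$ is absolutely continuous in $s$ as a distribution. The
terms containing $\psi$ pair $\psi$ only with this distribution and with $\rho$.
They can therefore be differentiated path by path, for all $\psi$ at once.

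By \eqref{lawM}--\eqref{lawE} the terms containing $dw$ cancel, and we are left
with
\[
 \frac{d\cE}{ds}=-\frac2h\int\na\partial_s\psi\cdot G_v
 -2\int\na^2\phi:\mathsf T_X+4\int\na^2\phi(\mathsf a,G_X).
\]
Now insert
\[
 \mathsf T_X=\mathsf T_v+2(\mathsf a\otimes G_v+G_v\otimes\mathsf a)
 +2\rho\,\mathsf a\otimes\mathsf a,\qquad
 2\na^2\phi\,\mathsf a=h^{-1}\na|\na\phi|^2 .
\]
This gives
\[
 \frac{d\cE}{ds}=-2\int\na^2\phi:\mathsf T_v-\frac2h\int\na\cR\cdot G_v ,
\]
which is \eqref{mod}. \qed

\end{document}
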